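\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\lpk}{lpk}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\udr}{udr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\fdes}{fdes}
\DeclareMathOperator{\nneg}{neg}
\DeclareMathOperator{\Exp}{Exp}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fB}{\mathfrak{B}}

\title{Eulerian polynomials, peaks, and a double count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhuang expressed the joint distribution of peaks and descents over the
symmetric group through the Eulerian polynomials, refining a formula of
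Stembridge. We show that the two sides of his identity count signed
permutations by negative letters and ordinary descents: on one side the signs
are chosen before the order of the letters, and on the other side after it.
The proof needs no generating function, recurrence, or valley hopping. Small
changes at the ends of the word give Zhuang's identities for left peaks and
up-down runs, and inserting bars gives their $q$-analogues.
\end{abstract}

\noindent{\small\textbf{Keywords:} Eulerian polynomials, peaks, descents,
signed permutations, double counting}

\tableofcontents

\section{Introduction}

Write $\fS_n$ for the set of permutations of $[n]=\{1,\dots,n\}$, regarded as
words. In a word $w_1\cdots w_n$ over a totally ordered alphabet, an index
$i\in[n-1]$ is a \emph{descent} if $w_i>w_{i+1}$, and an index $i$ with
$1<i<n$ is a \emph{peak} if $w_{i-1}<w_i>w_{i+1}$. Their numbers are denoted
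$\des(w)$ and $\pk(w)$. For instance, $254163$ has descents $2,3,5$ and peaks
$2,5$. For $n\ge1$, the \emph{Eulerian polynomial} and its refinement by peaks
are
\[
A_n(t)\coloneqq\sum_{\pi\in\fS_n}t^{\des(\pi)+1},
\qquad
P_n^{(\pk,\des)}(y,t)\coloneqq\sum_{\pi\in\fS_n}y^{\pk(\pi)+1}t^{\des(\pi)+1},
\]
and $A_0(t)\coloneqq1$. The main theorem of Zhuang \cite[Theorem 4.2]{Zhuang}
is the identity
\begin{equation}\label{e-intro}
A_n(t)=\left(\frac{1+yt}{1+y}\right)^{n+1}
P_n^{(\pk,\des)}\left(\frac{(1+y)^2t}{(y+t)(1+yt)},\frac{y+t}{1+yt}\right),
\end{equation}
together with its inverse form. The case $y=1$ is due to Stembridge
\cite[Remark 4.8]{Stembridge}. We know of three earlier routes to
\eqref{e-intro}.

\begin{itemize}
\item Zhuang's first proof expands a series of noncommutative symmetric
functions in the ribbon basis, using a five-step construction of barred and
underlined words. A homomorphism then turns the series into the exponential
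generating function of the $A_n(t)$.

\item His second proof \cite[Theorem 5.1]{Zhuang} uses valley hopping, also
called the modified Foata--Strehl action \cite{Branden,FS,SWG}. This is the
simplest earlier proof known to us. One constructs involutions that move a
letter across a valley, checks that they commute and how they affect peaks,
double ascents, and double descents, and then compares the two sides on each
orbit.

\item The identity can be extracted from a generating function of Carlitz and
Scoville \cite{CS}, which Fu \cite{Fu} reproved with a context-free grammar.
Ji \cite{Ji} obtains an extension of \eqref{e-intro} by the grammatical method.
Here one encodes the insertion of a new letter as a formal derivative, argues
by induction, and changes variables. Han, Mao, and Zeng \cite{HMZ} prove
related formulas with continued fractions and Laguerre histories.
\end{itemize}

We prove \eqref{e-intro} by evaluating one finite sum in two ways. Attach
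signs to the letters of a permutation, and let $y$ mark the negative letters
and $t$ the descents of the resulting word. If the signs are chosen first, we
are arranging $n$ distinct integers, and the Eulerian polynomial appears. If
the order is chosen first, the letters contribute independently, and the right
side of \eqref{e-intro} appears. Unlike the proofs above, this one moves no
letters and uses no induction or power series. It also explains the
substitution in \eqref{e-intro}: the expressions $(1+y)t$, $y+t$, $1+yt$, and
$1+y$ are the four possible contributions of one letter.

Summing over the signs of a fixed permutation is a known device. The closest
precedent is in Zhuang's paper itself \cite[Lemma 5.11 and Theorem
5.12]{Zhuang}, where, following Petersen \cite[Section 13.2]{PetersenBook}, it
relates left peaks to type B descents. Lemma \ref{l-order} below is that rule
with the descent at position $0$ left out. Dilks, Petersen, and Stembridge
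\cite[Section 5]{DPS} use such sums for affine Eulerian polynomials. In type C
these are multiples of $A_n(t)$, which gives a related route to the case
$y=1$. Similar calculations occur in Novelli and Thibon's work on superization
\cite{NT}, and in the substitution $\omega$ of Billera, Ehrenborg, and Readdy
\cite{BER} as extended by Dorpalen-Barry, Maglione, and Stump \cite{DMS}. Our
contribution is the observation that, once position $0$ is ignored, the total
can be read off at once and the double count is already \eqref{e-intro}. To our
knowledge this proof has not been recorded.

Section 2 gives the two ways of counting. Subsection 3.1 combines them to prove
the main theorem in both forms. The remaining subsections, which that proof
does not use, derive the other theorems of \cite[Section 4]{Zhuang} by the same
method. We do not treat the separate generalization to sets closed under
valley hopping in \cite[Section 5]{Zhuang}. An appendix matches our statements
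with Zhuang's.

\section{Signed permutations and descents}

Let $\fB_n$ be the set of integer words $\sigma=\sigma_1\cdots\sigma_n$ for
which $|\sigma|\coloneqq|\sigma_1|\cdots|\sigma_n|$ lies in $\fS_n$, and let
$\nneg(\sigma)$ be the number of negative letters of $\sigma$. For
$\pi\in\fS_n$, let $\fB(\pi)$ consist of the $2^n$ words $\sigma$ with
$|\sigma|=\pi$. Descents are taken in the usual order of the integers, and no
letter $0$ is prepended unless it is written.

\subsection{Choosing the signs first}

\begin{lem}\label{l-signs}
For $n\ge1$,
\[
\sum_{\sigma\in\fB_n}y^{\nneg(\sigma)}t^{\des(\sigma)+1}=(1+y)^nA_n(t).
\]
\end{lem}

\begin{proof}
Choosing which of $1,\dots,n$ to negate gives the factor $(1+y)^n$. For every
choice, the arrangements of the resulting $n$ distinct integers contribute
$A_n(t)$.
\end{proof}

\subsection{Choosing the order first}

Let $\chi(\cdot)$ be $1$ for a true statement and $0$ for a false one. Given
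$\pi\in\fS_n$ with $n\ge1$, record whether $\pi_i$ has a smaller neighbor on
its left and on its right:
\[
l_i\coloneqq\chi(i>1\text{ and }\pi_{i-1}<\pi_i),\qquad
r_i\coloneqq\chi(i<n\text{ and }\pi_i>\pi_{i+1}).
\]

\begin{lem}\label{l-order}
Every $\sigma\in\fB(\pi)$ satisfies
$\des(\sigma)=\sum_{i:\,\sigma_i<0}l_i+\sum_{i:\,\sigma_i>0}r_i$.
Consequently,
\[
\sum_{\sigma\in\fB(\pi)}y^{\nneg(\sigma)}t^{\des(\sigma)}
=\prod_{i=1}^n\bigl(yt^{l_i}+t^{r_i}\bigr).
\]
\end{lem}

\begin{proof}
If $\pi_i>\pi_{i+1}$, then $\sigma_i>\sigma_{i+1}$ exactly when $\sigma_i>0$.
If $\pi_i<\pi_{i+1}$, then $\sigma_i>\sigma_{i+1}$ exactly when
$\sigma_{i+1}<0$. This gives the first formula, and the second follows because
the signs are chosen independently.
\end{proof}

\section{Main results}

Throughout, $y$ and $t$ are indeterminates, and we abbreviate
\[
Y\coloneqq\frac{(1+y)^2t}{(y+t)(1+yt)},\qquad T\coloneqq\frac{y+t}{1+yt}.
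\]

\subsection{Peaks and descents}

\begin{thm}[Zhuang]\label{t-pk}
For $n\ge1$,
\begin{equation}\label{e-pk}
A_n(t)=\left(\frac{1+yt}{1+y}\right)^{n+1}P_n^{(\pk,\des)}(Y,T).
\end{equation}
Equivalently,
\begin{equation}\label{e-pkinv}
P_n^{(\pk,\des)}(y,t)=\left(\frac{1+u}{1+uv}\right)^{n+1}A_n(v),
\end{equation}
where, with $R=\sqrt{(1+t)^2-4yt}$,
\[
u=\frac{1+t^2-2yt-(1-t)R}{2(1-y)t},\qquad
v=\frac{(1+t)^2-2yt-(1+t)R}{2yt}.
\]
\end{thm}

\begin{proof}
Let $\pi\in\fS_n$ have $p$ peaks and $d$ descents. Then $\sum r_i=d$ and
$\sum l_i=n-1-d$, and $l_i=r_i=1$ exactly at the peaks. The $n$ factors in
Lemma \ref{l-order} are therefore as follows.
\[
\begin{array}{c|cccc}
(l_i,r_i)&(1,1)&(0,1)&(1,0)&(0,0)\\ \hline
\text{factor}&(1+y)t&y+t&1+yt&1+y\\
\text{multiplicity}&p&d-p&n-1-d-p&p+1
\end{array}
\]
Hence
\begin{align}
\sum_{\sigma\in\fB(\pi)}y^{\nneg(\sigma)}t^{\des(\sigma)+1}
&=t^{p+1}(1+y)^{2p+1}(y+t)^{d-p}(1+yt)^{n-1-d-p}\notag\\
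&=\frac{(1+yt)^{n+1}}{1+y}\,Y^{p+1}T^{d+1}.\label{e-pklocal}
\end{align}
Sum over $\pi$. By Lemma \ref{l-signs} the left side becomes $(1+y)^nA_n(t)$,
which proves \eqref{e-pk}.

The second form is a change of variables. Put $a=(1+t-R)/2$ and
$b=(1+t+R)/2$, so that $a+b=1+t$, $ab=yt$, and $(1-a)(b-1)=(1-y)t$. The
numerators of $u$ and $v$ are $2(b-1)^2$ and $2a^2$. Thus $u=(b-1)/(1-a)$ and
$v=a/b$, which gives
\[
1+uv=\frac{b-a}{b(1-a)}\ne0,\qquad 1+u=b(1+uv),\qquad u+v=t(1+uv).
\]
So substituting $(u,v)$ for $(y,t)$ turns $T$ into $t$, turns $Y$ into
$b^2v/t=y$, and turns \eqref{e-pk} into \eqref{e-pkinv}.
\end{proof}

For example, when $n=3$ the products in Lemma \ref{l-order} are
\[
\begin{array}{ll@{\qquad}ll}
123: & (1+y)(1+yt)^2, & 213,\ 312: & (1+y)(y+t)(1+yt),\\
321: & (1+y)(y+t)^2, & 132,\ 231: & (1+y)^3t.
\end{array}
\]
The six products add up to $(1+y)^3(1+4t+t^2)=(1+y)^3A_3(t)/t$.

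\subsection{Left peaks and descents}

The number of \emph{left peaks} of $\pi$ is $\lpk(\pi)\coloneqq\pk(0\pi)$, and
the \emph{type B descent number} of $\sigma$ is $\des(0\sigma)$. Put
\[
P_n^{(\lpk,\des)}(y,t)\coloneqq\sum_{\pi\in\fS_n}y^{\lpk(\pi)}t^{\des(\pi)},
\qquad
B_n(y,t)\coloneqq\sum_{\sigma\in\fB_n}y^{\nneg(\sigma)}t^{\des(0\sigma)}.
\]

\begin{thm}[Zhuang]\label{t-lpk}
For $n\ge0$,
\[
(1+yt)^nP_n^{(\lpk,\des)}(Y,T)=B_n(y,t)
=\sum_{k=0}^n\binom nk(1+y)^k(1-t)^{n-k}A_k(t).
\]
Equivalently, with $u$ and $v$ as in Theorem \ref{t-pk},
\[
(1+uv)^nP_n^{(\lpk,\des)}(y,t)=B_n(u,v)
=\sum_{k=0}^n\binom nk(1+u)^k(1-v)^{n-k}A_k(v).
\]
\end{thm}

The case $y=1$ goes back to Petersen; see \cite{Petersen}. For the first
equality we follow \cite[Theorem 5.12]{Zhuang}.

\begin{proof}
The case $n=0$ is trivial, so let $n\ge1$. Since
$\des(0\sigma)=\des(\sigma)+\chi(\sigma_1<0)$, Lemma \ref{l-order} holds for
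$\des(0\sigma)$ once $l_1$ is changed to $1$. With $p=\lpk(\pi)$ and
$d=\des(\pi)$, the four multiplicities in the table become $p$, $d-p$,
$n-d-p$, and $p$. Thus
\begin{equation}\label{e-lpklocal}
\sum_{\sigma\in\fB(\pi)}y^{\nneg(\sigma)}t^{\des(0\sigma)}=(1+yt)^nY^pT^d,
\end{equation}
and summing over $\pi$ gives the first equality.

For the second, fix $\sigma\in\fB_n$, put $e=\des(0\sigma)$, and take the
largest $m\ge0$ with $0<\sigma_1<\dots<\sigma_m$. Let
$\rho_j=\des(\sigma_{j+1}\cdots\sigma_n)+1$ for $j<n$, and let $\rho_n=0$.
Then $\rho_j=e+1$ for $j<m$ and $\rho_m=e$, so
\[
\sum_{j=0}^m(1-t)^jt^{\rho_j}=t^e\bigl(1-(1-t)^m\bigr)+t^e(1-t)^m=t^e.
\]
Multiply by $y^{\nneg(\sigma)}$, sum over $\sigma$, and collect the terms with
$j=n-k$. There are $\binom nk$ positive increasing prefixes of length $j$. Each
can be followed by any signed arrangement of the other $k$ letters, and these
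arrangements contribute $(1+y)^kA_k(t)$ by Lemma \ref{l-signs} (or trivially,
if $k=0$). Finally, substituting $(u,v)$ for $(y,t)$ gives the equivalent form.
\end{proof}

\subsection{Up-down runs and descents}

Let $\val(\pi)$ count the \emph{valleys} of $\pi$, the indices $i$ with $1<i<n$
and $\pi_{i-1}>\pi_i<\pi_{i+1}$. For $n\ge1$, the number $\udr(\pi)$ of
\emph{up-down runs} is the number of maximal monotone consecutive subwords of
$0\pi$. This word changes direction at the left peaks and valleys of $\pi$, so
$\udr=\lpk+\val+1$. The \emph{flag descent number} of $\sigma\in\fB_n$ is
$\fdes(\sigma)\coloneqq2\des(\sigma)+\chi(\sigma_1<0)$. Put
\begin{gather*}
P_n^{(\lpk,\val,\des)}(y,z,t)\coloneqq
\sum_{\pi\in\fS_n}y^{\lpk(\pi)}z^{\val(\pi)}t^{\des(\pi)},\qquad
F_n(y,t)\coloneqq\sum_{\sigma\in\fB_n}y^{\nneg(\sigma)}t^{\fdes(\sigma)},\\
Y_1\coloneqq\frac{t(1+y)(y+t)}{(y+t^2)(1+yt)},\qquad
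Y_2\coloneqq\frac{t(1+y)(1+yt)}{(1+yt^2)(y+t)},\qquad
Y_3\coloneqq\frac{y+t^2}{1+yt^2}.
\end{gather*}

\begin{lem}\label{l-udr}
For $\pi\in\fS_n$ with $n\ge1$,
\begin{multline*}
\sum_{\sigma\in\fB(\pi)}y^{\nneg(\sigma)}
\bigl(t^{2\des(0\sigma)+1}+t^{2\des(0\sigma0)}\bigr)\\
=t(1+t)(1+yt)(1+yt^2)^{n-1}\,Y_1^{\lpk(\pi)}Y_2^{\val(\pi)}Y_3^{\des(\pi)}.
\end{multline*}
\end{lem}

\begin{proof}
Because $\des(0\sigma0)=\des(0\sigma)+\chi(\sigma_n>0)$, the two powers of $t$
on the left add up to $(1+t)t^{2\des(0\sigma)+\chi(\sigma_n>0)}$. By Lemma
\ref{l-order}, again with $l_1=1$, the left side equals
\[
(1+t)\bigl(yt^{2l_n}+t\bigr)\prod_{i<n}\bigl(yt^{2l_i}+t^{2r_i}\bigr).
\]
Write $p=\lpk(\pi)$, $s=\val(\pi)$, and $d=\des(\pi)$. Among the indices $i<n$,
the pair $(l_i,r_i)$ takes the values $(1,1)$, $(0,1)$, $(1,0)$, $(0,0)$ with
multiplicities $p$, $d-p$, $n-1-d-s$, $s$. Moreover,
\[
p-s=\sum_{i<n}(l_i+r_i-1)=\sum_{i<n}(l_i-l_{i+1})=1-l_n,
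\]
so $yt^{2l_n}+t=(y+t)^{p-s}\bigl(t(1+yt)\bigr)^{1-p+s}$. The left side is
therefore
\[
(1+t)\,t^{p+s+1}(1+y)^{p+s}(y+t)^{p-s}(1+yt)^{1-p+s}
(y+t^2)^{d-p}(1+yt^2)^{n-1-d-s},
\]
which is the right side written out.
\end{proof}

\begin{thm}[Zhuang]\label{t-udr}
For $n\ge1$,
\begin{align*}
(1+t)F_n(y,t)&=\frac{(1+y)^n}{t}A_n(t^2)+B_n(y,t^2)\\
&=(1+t)(1+yt)(1+yt^2)^{n-1}P_n^{(\lpk,\val,\des)}(Y_1,Y_2,Y_3).
\end{align*}
\end{thm}

Theorem \ref{t-lpk} writes the middle expression in terms of Eulerian
polynomials alone.

\begin{proof}
Checking both signs of $\sigma_1$ shows that
$(1+t)t^{\fdes(\sigma)}=t^{2\des(\sigma)+1}+t^{2\des(0\sigma)}$. With Lemma
\ref{l-signs}, this gives the first equality. The second follows by summing
Lemma \ref{l-udr} over $\pi$ and dividing by $t$, once we know
that\footnote{For $y=1$ this is an observation of Fulman and Petersen; see
\cite[Section 4]{DPS}.}
\[
\sum_{\sigma\in\fB_n}y^{\nneg(\sigma)}t^{\des(0\sigma0)}=(1+y)^nA_n(t).
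\]
To see this, choose the signs first, which fixes the set $S$ of letters of
$\sigma$. The words $0\sigma0$ are the circular arrangements of $S\cup\{0\}$,
read once around starting from $0$. Starting from the largest letter $M$
instead preserves the number of descents. It produces the words $M\tau M$,
where $\tau$ runs over all arrangements of the other $n$ letters, and
$\des(M\tau M)=\des(\tau)+1$. So each $S$ contributes $A_n(t)$.
\end{proof}

\subsection{Inversions}

Let $\inv(\pi)$ count the pairs $i<j$ with $\pi_i>\pi_j$. For each of the three
polynomials $P_n$ above, adding $\inv$ to the superscript and $q$ as first
argument means that the term of $\pi$ is multiplied by $q^{\inv(\pi)}$. Put
$[n]_q!\coloneqq\prod_{i=1}^n(1+q+\dots+q^{i-1})$ and
\[
H\coloneqq\exp_q(x)=\sum_{n\ge0}\frac{x^n}{[n]_q!},\qquad
E\coloneqq\Exp_q(yx)=\sum_{n\ge0}q^{\binom n2}\frac{(yx)^n}{[n]_q!}.
\]
Our product formulas hold for each $\pi$ separately, so we may weight them by
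$q^{\inv(\pi)}$. Only the totals need to be recomputed. For end letters
$\alpha,\beta\in\{0,\infty\}$, let
\[
G_{\alpha\beta}(t)\coloneqq\sum_{n\ge0}\frac{x^n}{[n]_q!}
\sum_{\sigma\in\fB_n}q^{\inv(|\sigma|)}y^{\nneg(\sigma)}
\frac{t^{\des(\alpha\sigma\beta)}}{(1-t)^{n+1}}.
\]
We evaluate these series by the classical method of barred permutations
\cite{GS}. The barred words that arise are the permutation counterparts of
those in \cite[Section 4]{Zhuang}.

\begin{lem}\label{l-bars}
We have $G_{\infty\infty}(t)=G_{00}(t)=1/(1-tEH)$ and
$G_{0\infty}(t)=H/(1-tEH)$.
\end{lem}

\begin{proof}
Give $\sigma\in\fB_n$ the weight
$q^{\inv(|\sigma|)}y^{\nneg(\sigma)}x^n/[n]_q!$. We use the standard identity
\cite[Proposition 1.7.1]{Stanley}
\[
\sum_{S\subseteq[n],\ \#S=m}q^{\#\{(i,j)\in S\times([n]\setminus S)\,:\,i>j\}}
=\frac{[n]_q!}{[m]_q!\,[n-m]_q!}.
\]
It shows that generating functions multiply when $\sigma$ is cut into
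consecutive blocks, provided the condition on each block involves only its
signs and the relative order of its absolute values. An increasing block of
positive letters has generating function $H$. An increasing block of negative
letters has decreasing absolute values and gives $E$. An arbitrary increasing
block therefore gives $EH$.

The coefficient of $t^k$ in $t^{\des(\alpha\sigma\beta)}/(1-t)^{n+1}$ counts
the ways to put $k$ bars in the $n+1$ gaps of $\alpha\sigma\beta$ with at least
one bar at each descent. The bars cut $\sigma$ into $k+1$ increasing blocks,
possibly empty. For $k\ge1$, the only further conditions are that the first
block is empty if $\alpha=\infty$, the first block is positive if $\alpha=0$,
and the last block is negative if $\beta=0$. The coefficients of $t^k$ in
$G_{\infty\infty}$, $G_{00}$, and $G_{0\infty}$ are thus $(EH)^k$,
$H(EH)^{k-1}E$, and $H(EH)^k$. For $k=0$ the word $\alpha\sigma\beta$ has no
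descent, and the coefficients are $1$, $1$, and $H$. Now sum over $k$.
\end{proof}

\begin{thm}[Zhuang]\label{t-q}
We have
\begin{align}
\frac{1-t}{1-tEH}
&=1+\sum_{n\ge1}\frac{(1+yt)^{n+1}}{(1+y)(1-t)^n}
P_n^{(\inv,\pk,\des)}(q,Y,T)\frac{x^n}{[n]_q!},\label{e-q1}\\
\frac{(1-t)H}{1-tEH}
&=\sum_{n\ge0}\left(\frac{1+yt}{1-t}\right)^n
P_n^{(\inv,\lpk,\des)}(q,Y,T)\frac{x^n}{[n]_q!},\label{e-q2}
\end{align}
and
\begin{multline}\label{e-q3}
\frac{(1-t)(1+tH)}{1-t^2EH}\\
=1+t(1+yt)\sum_{n\ge1}\frac{(1+yt^2)^{n-1}}{(1-t^2)^n}
P_n^{(\inv,\lpk,\val,\des)}(q,Y_1,Y_2,Y_3)\frac{x^n}{[n]_q!}.
\end{multline}
\end{thm}

\begin{proof}
By Lemma \ref{l-bars}, the left sides are $1-t$ times $G_{\infty\infty}(t)$,
$G_{0\infty}(t)$, and $tG_{0\infty}(t^2)+G_{00}(t^2)$. In each series, group
the terms with $n\ge1$ according to $\pi=|\sigma|$, and note that
$\des(\infty\sigma\infty)=\des(\sigma)+1$. Then apply \eqref{e-pklocal},
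\eqref{e-lpklocal}, and Lemma \ref{l-udr}, respectively.
\end{proof}

Finally, let
$P_n^{(\inv,\udr)}(q,t)\coloneqq\sum_{\pi\in\fS_n}q^{\inv(\pi)}t^{\udr(\pi)}$
and $P_n^{\udr}(t)\coloneqq P_n^{(\inv,\udr)}(1,t)$.

\begin{cor}[Zhuang]\label{c-udr}
We have
\begin{multline}\label{e-q4}
\frac{(1-t)(1+t\exp_q(x))}{1-t^2\exp_q(x)\Exp_q(x)}\\
=1+\frac{1+t}{2}\sum_{n\ge1}\left(\frac{1+t^2}{1-t^2}\right)^n
P_n^{(\inv,\udr)}\left(q,\frac{2t}{1+t^2}\right)\frac{x^n}{[n]_q!},
\end{multline}
and, for $n\ge1$,
\begin{equation}\label{e-udr}
A_n(t)=\frac{(1+t^2)^n}{2(1+t)^{n-1}}P_n^{\udr}\left(\frac{2t}{1+t^2}\right).
\end{equation}
\end{cor}

\begin{proof}
At $y=1$ we have $Y_1=Y_2=2t/(1+t^2)$ and $Y_3=1$, so \eqref{e-q3} becomes
\eqref{e-q4}. At $q=1$ the left side of \eqref{e-q4} is $(1-t)/(1-te^x)$. By
\eqref{e-q1} with $q=1$ and $y=0$, the coefficient of $x^n/n!$ in this series
is $A_n(t)/(1-t)^n$. Comparing coefficients gives \eqref{e-udr}.
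\end{proof}

The inverse forms stated in \cite{Zhuang} follow by substituting $(u,v)$ for
$(y,t)$ in \eqref{e-q1} and \eqref{e-q2}, substituting $(1-\sqrt{1-t^2})/t$ for
$t$ in \eqref{e-q4} and \eqref{e-udr}, and rescaling $x$.

\appendix
\section{Table of statistics}

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|l|l|}
\hline
Statistics & Defined in & Result here & Result in \cite{Zhuang}\\ \hline
$(\pk,\des)$ & \S1 & Theorem \ref{t-pk} & Theorem 4.2\\ \hline
$(\lpk,\des)$ & \S3.2 & Theorem \ref{t-lpk} & Theorems 2.6, 4.7, 4.10\\ \hline
$(\lpk,\val,\des)$, $\fdes$ & \S3.3 & Theorem \ref{t-udr}
 & Theorems 2.8, 4.15, 4.17\\ \hline
refinements by $\inv$ & \S3.4 & Theorem \ref{t-q}
 & Theorems 4.3, 4.8, 4.16\\ \hline
$\udr$, $(\inv,\udr)$ & \S\S3.3--3.4 & Corollary \ref{c-udr}
 & Theorems 4.13, 4.14\\ \hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{BER} L. J. Billera, R. Ehrenborg, and M. Readdy.
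The $c$-$2d$-index of oriented matroids.
\emph{J. Combin. Theory Ser. A}, 80:79--105, 1997.

\bibitem{Branden} P. Br\"and\'en.
Actions on permutations and unimodality of descent polynomials.
\emph{European J. Combin.}, 29:514--531, 2008.

\bibitem{CS} L. Carlitz and R. Scoville.
Generalized Eulerian numbers: combinatorial applications.
\emph{J. Reine Angew. Math.}, 265:110--137, 1974.

\bibitem{DPS} K. Dilks, T. K. Petersen, and J. R. Stembridge.
Affine descents and the Steinberg torus. arXiv:0709.4291.

\bibitem{DMS} G. Dorpalen-Barry, J. Maglione, and C. Stump.
The Poincar\'e-extended $\mathbf{ab}$-index. With an appendix by R. I. Liu.
arXiv:2301.05904.

\bibitem{FS} D. Foata and V. Strehl.
Rearrangements of the symmetric group and enumerative properties of the tangent
and secant numbers. \emph{Math. Z.}, 137:257--264, 1974.

\bibitem{Fu} A. M. Fu.
A context-free grammar for peaks and double descents of permutations.
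arXiv:1801.04397.

\bibitem{GS} I. Gessel and R. P. Stanley.
Stirling polynomials. \emph{J. Combin. Theory Ser. A}, 24:24--33, 1978.

\bibitem{HMZ} B. Han, J. Mao, and J. Zeng.
Eulerian polynomials and excedance statistics. arXiv:1908.01084.

\bibitem{Ji} K. Q. Ji.
The $(\alpha,\beta)$-Eulerian polynomials and descent-Stirling statistics on
permutations. arXiv:2310.01053.

\bibitem{NT} J.-C. Novelli and J.-Y. Thibon.
Superization and $(q,t)$-specialization in combinatorial Hopf algebras.
arXiv:0803.1816.

\bibitem{Petersen} T. K. Petersen.
Enriched $P$-partitions and peak algebras.
\emph{Adv. Math.}, 209:561--610, 2007.

\bibitem{PetersenBook} T. K. Petersen.
\emph{Eulerian Numbers}. Birkh\"auser, 2015.

\bibitem{SWG} L. W. Shapiro, W.-J. Woan, and S. Getu.
Runs, slides and moments.
\emph{SIAM J. Algebraic Discrete Methods}, 4:459--466, 1983.

\bibitem{Stanley} R. P. Stanley.
\emph{Enumerative Combinatorics, Volume 1}, second edition.
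Cambridge University Press, 2012.

\bibitem{Stembridge} J. R. Stembridge.
Enriched $P$-partitions. \emph{Trans. Amer. Math. Soc.}, 349:763--788, 1997.

\bibitem{Zhuang} Y. Zhuang.
Eulerian polynomials and descent statistics.
\emph{Adv. in Appl. Math.}, 90:86--144, 2017. arXiv:1610.07218.

\end{thebibliography}

\end{document}
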